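\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
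\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Dynamics on closed invariant sets]{Dynamics of transcendental functions\\ on closed invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that holomorphic dynamics on a closed subset of the plane can be realised by a transcendental meromorphic function whenever it has no bounded orbits.

More precisely, let $X\subset\C$ be closed with unbounded complement. Let $\phi$ be holomorphic and nowhere locally constant near $X$, with $\phi(X)\subset X$, and suppose that every orbit in $X$ is unbounded. Then $\phi|_X$ is conjugate, by a smooth diffeomorphism close to the identity and conformal on the interior of $X$, to a restriction of a transcendental meromorphic function. This function can be taken entire if $X$ is an Arakelyan set. Evdoridou, Mart\'i-Pete and Rempe proved this for uniformly escaping orbits of compact sets. Orbits that converge to attracting cycles may also be allowed, but the result can fail in the presence of a single repelling fixed point.

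We also realise every Arakelyan set other than $\C$ exactly as a wandering set with injective iterates, answering a question of U\v{c}akar. Finally, we determine the inner functions associated to wandering domains with locally connected boundary.
\end{abstract}

\maketitle

\section{Introduction}

Approximation theory has been a source of examples in transcendental dynamics since the work of Eremenko and Lyubich \cite{EL}. One writes down a model map on part of the plane, approximates it by a globally defined function $f$, and checks which features of the model survive. Recall that the \emph{Fatou set} $F(f)$ is the largest open set on which the iterates of $f$ are defined and normal, and that its complement $J(f)$ is the \emph{Julia set}. A \emph{wandering domain} is a component of $F(f)$ that is not eventually periodic. See \cite{Ber} for background.

Boc Thaler \cite{BT} and Mart\'i-Pete, Rempe and Waterman \cite{MRW1,MRW2} showed that this method can prescribe the shape of a bounded wandering domain. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} then prescribed the dynamics as well. They consider pairwise disjoint compact sets $X_n\to\infty$, and a function $\phi$, holomorphic near $X=\bigcup X_n$, that maps $X_n$ into $X_{n+1}$ and $\partial X_n$ into $\partial X_{n+1}$. They prove that $\phi|_X$ is smoothly conjugate to a restriction of a transcendental meromorphic function $f$, with $\partial X$ corresponding to a subset of $J(f)$. A second theorem in \cite{EMR} realises $\phi$ by iterates $f^{k_n}$ along an oscillating orbit produced by the construction.

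Their conjugacy is built on one compact piece at a time. The method therefore does not cover unbounded pieces, maps of infinite degree or Baker domains, and the model must escape uniformly. For unbounded sets, U\v{c}akar \cite{Uc} realised certain shapes as wandering domains, but did not prescribe general dynamics on them. In this article we remove both the decomposition into compact pieces and the assumption of escape.

\begin{dfn}[Models]
A \emph{model} is a pair $(X,\phi)$, where $X\subset\C$ is a non-empty closed set with unbounded complement, and $\phi$ is holomorphic and nowhere locally constant near $X$, with $\phi(X)\subset X$. The model is \emph{admissible} if every bounded orbit in $X$ converges to an attracting cycle of $\phi$.
\end{dfn}

In particular, a model without bounded orbits is admissible. This is a natural class for the study of wandering domains, which for entire functions are now known never to have bounded orbits \cite{DPU,PRW,Ye}.

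\begin{thm}[Realising dynamics on closed sets]\label{thm:main}
Let $(X,\phi)$ be an admissible model, and let $m\geq1$ and $\eps>0$. Then there are a transcendental meromorphic function $f$ and a $\calC^\infty$ diffeomorphism $\theta\colon\C\to\C$ such that
\begin{enumerate}[(a)]
\item $f\circ\theta=\theta\circ\phi$ on $X$;
\item $\|\theta-\id\|_{\calC^m}<\eps$;
\item $\theta_{\bar z}$ vanishes to infinite order on $X$, so that $\theta$ is conformal on $\inte X$;
\item for $z\in X$, we have $\theta(z)\in J(f)$ if and only if the orbit of $z$ under $\phi$ is unbounded and contained in $\partial X$.
\end{enumerate}
In particular, if there are no bounded orbits and $\phi(\partial X)\subset\partial X$, then $\partial\theta(X)\subset J(f)$, and every component of $\inte\theta(X)$ is a Fatou component of $f$.
\end{thm}

A \emph{hole} of a closed set is a bounded component of its complement. A closed set $X$ is an \emph{Arakelyan set} if it has no holes and, for every compact set $K$, the union of the holes of $X\cup K$ is bounded. These are the sets on which uniform approximation by entire functions is always possible \cite{Gai}.

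\begin{thm}[The entire case]\label{thm:entire}
If $X$ is an Arakelyan set, then the function $f$ in Theorem~\ref{thm:main} can be chosen to be entire.
\end{thm}

\begin{ex}
Let $X\neq\C$ be a non-empty closed set with $X+1=X$, and let $\phi(z)=z+1$. The interior components of $X$ that are periodic under $\phi$ become Baker domains of $f$, and the others become wandering domains.

If $X$ is the closed upper half-plane, then $|\theta(z)-z|\leq e^{-|z|^2}$ would force $\theta=\id$ on $X$, and hence $f=\phi$. So in general one cannot prescribe the rate at which $\theta-\id$ decays.
\end{ex}

When $X$ splits into compact pieces, we do obtain such control, however the orbits move between the pieces.

\begin{thm}[Compact pieces]\label{thm:pieces}
Let $(X,\phi)$ be a model without bounded orbits, where $X$ is a locally finite union of pairwise disjoint compact sets. Let $\tau\colon\C\to(0,\infty)$ be continuous, and let $C\subset X$ have no finite accumulation point. Then, in Theorems~\ref{thm:main} and~\ref{thm:entire}, we may also require that $|\theta-\id|<\tau$ on $\C$ and $\theta=\id$ on $C$.
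\end{thm}

This contains \cite[Theorems~1.1, 1.2 and~1.5]{EMR}, where it is implicit that $\phi$ is nowhere locally constant; see Remark~\ref{rmk:EMR}.

One would like to drop the condition on bounded orbits altogether. The identity on a segment shows that this is impossible. In fact, one bounded orbit is enough to create an obstruction.

\begin{thm}[A repelling fixed point as an obstruction]\label{thm:counter}
There is a model $(X,\phi)$ with $X\subset\R$, in which $0$ is a repelling fixed point and all other orbits tend to $\infty$, with the following property. No meromorphic function $f$ and $\calC^1$ diffeomorphism $\theta$ of $\C$ satisfy $f\circ\theta=\theta\circ\phi$ on $X$.
\end{thm}

We do not know whether repelling cycles can be allowed if $\theta$ is only required to be a homeomorphism.

It is remarked in \cite{EMR} that moving the initial set $X_0$ seems hard to avoid when $\phi$ is not univalent. We show in Proposition~\ref{prop:disc} that it cannot be avoided. For univalent dynamics, on the other hand, we can realise unbounded sets exactly.

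\begin{thm}[Realising Arakelyan sets]\label{thm:shape}
Let $Y\neq\C$ be a non-empty Arakelyan set. Then there is a transcendental entire function $f$ such that $\partial Y\subset J(f)$, every iterate of $f$ is injective on $Y$, and the sets $f^n(Y)$ are pairwise disjoint and tend uniformly to $\infty$. Every component of $\inte Y$ is a wandering domain of $f$.
\end{thm}

For compact $Y$ this is proved in \cite{MRW1}, and for certain closed subsets of a strip see \cite{Uc}. U\v{c}akar \cite{Uc} asks whether a half-plane can be a wandering domain on which all iterates are univalent. Theorem~\ref{thm:shape} shows that it can. He also asks whether the interior components of any closed set without holes can be wandering domains. We answer this for Arakelyan sets only.

As in \cite{EMR}, the function $f$ is a limit of maps that are conformally conjugate to $\phi$ near $X$. We place points in the Julia set by the method of \cite{BT,MRW1}. The new ingredient is Proposition~\ref{prop:step}, which enlarges the domain of the model map. When $X$ has an unbounded component, the required conjugacy cannot be found piece by piece. We obtain it as a fixed point of an operator that combines Runge's theorem with the measurable Riemann mapping theorem. Fixed point arguments for quasiconformal correction maps were used in \cite{BL,BLU} to prescribe postsingular dynamics on discrete sets, and pulling back Beltrami coefficients is a standard device of quasiconformal surgery \cite{BF}.

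\subsection*{Applications}
Let $U$ and $V\supset f(U)$ be simply connected Fatou components of an entire function $f$, with Riemann maps $\pi_U$ and $\pi_V$ defined on $\DD$. Then $\pi_V^{-1}\circ f\circ\pi_U$ is an inner function, said to be \emph{associated} to $f$ on $U$. Evdoridou, Rempe and Sixsmith \cite{ERS} showed that finite Blaschke products of any degree $d\geq 2$ all arise in this way from wandering domains, and that some inner functions do not arise at all. The \emph{singular set} of an inner function consists of the points of $\partial\DD$ across which it does not extend analytically.

\begin{cor}\label{cor:inner}
A non-constant inner function is associated to some transcendental entire function, on a wandering domain whose boundary in $\Ch$ is locally connected, if and only if its singular set has logarithmic capacity zero.
\end{cor}

Theorem~\ref{thm:inner} realises whole sequences of such inner functions along one orbit.

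\subsection*{Notation}
``Near $A$'' means ``on some open neighbourhood of $A$''. A compact set is \emph{full} if it has no holes. We write $D(a,r)$ for an open disc and $\DD=D(0,1)$. The norm $\|\cdot\|_{\calC^m}$ is the sum of the suprema over $\C$ of the derivatives of order at most $m$. We write $g_z$ and $g_{\bar z}$ for the Wirtinger derivatives, and $\phi^*\mu=(\mu\circ\phi)\,\overline{\phi'}/\phi'$ for the pull-back of a Beltrami coefficient.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the tools that we use, and Section~\ref{sec:step} contains the extension step. Theorems~\ref{thm:main} and~\ref{thm:entire} are proved in Section~\ref{sec:proof}. Two variants of the extension step give Theorems~\ref{thm:pieces} and~\ref{thm:shape} in Sections~\ref{sec:pieces} and~\ref{sec:univalent}. We treat inner functions in Section~\ref{sec:inner} and obstructions in Section~\ref{sec:obstructions}.

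\section{Preliminaries}\label{sec:prelim}

We use Runge's theorem in two forms; see \cite{Gai} and \cite[Theorem~2.1]{EMR}.

\begin{thm}[Runge's theorem]\label{thm:runge}
Let $T\subset\C$ be compact.
\begin{enumerate}[(a)]
\item Suppose that $G\subset\Ch\setminus T$ meets every component of $\Ch\setminus T$. Then every function holomorphic near $T$ is a uniform limit on $T$ of rational functions with poles in $G$.
\item If $h$ is meromorphic near $T$, then there are rational functions $R_k$ such that $R_k-h$ has no poles on $T$ and tends to $0$ uniformly there. They may be chosen to agree with $h$ to any given order at finitely many given points of $T$. If $T$ is full and $h$ is holomorphic, they may be chosen to be polynomials.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:nbhd}
Let $A\subset\C$ be compact, and suppose that $G\subset\Ch$ meets every component of $\Ch\setminus A$. Then $A$ has arbitrarily small compact neighbourhoods $A_1$ such that $G$ meets every component of $\Ch\setminus A_1$.
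\end{lem}
\begin{proof}
Let $V\supset A$ be open and bounded. Every point of $\Ch\setminus V$ lies in a connected open set that meets $G$ and whose closure is disjoint from $A$. Finitely many of these sets cover $\Ch\setminus V$. Let $A_1$ be the complement of their union.
\end{proof}

Taking $G=\{\infty\}$, we see that a full compact set has arbitrarily small full compact neighbourhoods. We also need Runge approximants that depend continuously on the function.

\begin{lem}\label{lem:Pi}
Let $T$ and $G$ be as in Theorem~\ref{thm:runge}(a), let $V\supset T$ be open, and let $\eta>0$. Then there are rational functions $r_1,\dots,r_s$ with poles in $G$ that have the following property. To each holomorphic function $v$ on $V$ with $|v|\leq1$ we can assign a convex combination $\Pi v$ of the $r_i$ with $|\Pi v-v|<\eta$ on $T$. Its coefficients depend continuously on $v$ in the supremum norm $\|\cdot\|_T$.
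\end{lem}
\begin{proof}
By the theorems of Montel and Runge, there are $r_1,\dots,r_s$ such that every such $v$ satisfies $\|v-r_i\|_T<\eta$ for some $i$. Take coefficients proportional to $\max(0,\eta-\|v-r_i\|_T)$.
\end{proof}

The following facts about the Beltrami equation can be found in \cite[Chapter~5]{AIM}.

\begin{thm}[Principal solutions]\label{thm:beltrami}
For each closed disc there are $k_0,C_0>0$ with the following property. Suppose that $\mu$ is measurable, vanishes outside the disc, and satisfies $\|\mu\|_\infty\leq k_0$. Then there is a unique quasiconformal map $\psi\colon\C\to\C$ with $\psi_{\bar z}=\mu\psi_z$ and $\psi(z)=z+O(1/z)$ at $\infty$. It satisfies $|\psi-\id|\leq C_0\|\mu\|_\infty$, and $\mu\mapsto\psi-\id$ is continuous in the supremum norms. If $g$ is a continuous $W^{1,2}_{\mathrm{loc}}$ solution of $g_{\bar z}=\mu g_z$ on an open set, then $g\circ\psi^{-1}$ is holomorphic.
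\end{thm}

Finally, Fournodavlos \cite{Fou} proved that a closed set is an Arakelyan set if and only if it has a neighbourhood basis of open sets whose components are simply connected. In particular, a locally finite union of pairwise disjoint Arakelyan sets is an Arakelyan set; see also \cite[Section~2]{Uc}.

\section{Extension of the model map}\label{sec:step}

In general, $X$ has no small forward invariant neighbourhoods. However, admissibility provides neighbourhoods that are invariant relative to a given disc.

\begin{lem}\label{lem:trap}
Let $(X,\phi)$ be an admissible model, let $L'$ be a closed disc, and let $O$ be an open neighbourhood of $X\cap L'$ on which $\phi$ is holomorphic. Then there is a bounded open set $N\supset X\cap L'$ such that
\begin{equation}\label{eq:trap}
\overline N\subset O\quad\text{and}\quad\phi(\overline N)\cap L'\subset N.
\end{equation}
\end{lem}
\begin{proof}
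Property \eqref{eq:trap} is preserved by finite unions. By compactness, it suffices to show that each $z\in X\cap L'$ lies in a bounded open set with this property.

Suppose first that the orbit of $z$ leaves $L'$, for the first time at time $n$. Working backwards from $i=n-1$, choose discs $D_i$ around $\phi^i(z)$, with closures in $O$, such that $\phi(\overline{D_{n-1}})\cap L'=\emptyset$ and $\phi(\overline{D_i})\subset D_{i+1}$ for $i<n-1$. Their union is as required.

Otherwise the orbit converges to an attracting cycle in $X\cap L'$. This cycle has a bounded open neighbourhood $V$ with $\overline V\subset O$ and $\phi(\overline V)\subset V$. We add to $V$ a similar chain of discs along the part of the orbit before it enters $V$.
\end{proof}

\begin{dfn}[Stages]
A \emph{stage} is a triple $(X,\phi,K)$, where $K\subset\C$ is compact, $\phi$ is meromorphic near $X\cup K$, and $(X,\phi)$ is an admissible model. The stage is \emph{entire} if $\phi$ has no poles and $X\cup K$ has no holes.
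\end{dfn}

We allow $\phi$ to be constant on components of its domain that do not meet $X$.

\begin{prop}[Extension step]\label{prop:step}
Let $(X,\phi,K)$ be a stage, and let $L$ be a closed disc with $K\subset\inte L$. Then there are $\calC^\infty$ diffeomorphisms $\theta_k\colon\C\to\C$, and functions $\phi_k$ meromorphic near $\theta_k(X)\cup L$, such that
\begin{enumerate}[(i)]
\item $\theta_k$ is conformal near $X$, and $\phi_k\circ\theta_k=\theta_k\circ\phi$ near $X$;
\item for every $m$, the norms $\|\theta_k-\id\|_{\calC^m}$ are finite and tend to $0$;
\item $\phi_k\to\phi$ uniformly near $K$, in the spherical metric;
\item if the stage is entire, then $\phi_k$ has no poles.
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk:glue}
It is enough to define $\phi_k$ near $L$ and to check the functional equation near $X\cap\theta_k^{-1}(L)$. Indeed, $\phi_k$ then agrees with $\theta_k\circ\phi\circ\theta_k^{-1}$ near $\theta_k(X)\cap L$. After shrinking their domains, the two combine to one function near $\theta_k(X)\cup L$.
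\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
\emph{Step 1: choice of sets.}
Let $L'$ be a closed disc that meets $X$ and contains $L$ in its interior, and set $X'=X\cap L'$. Let $P$ be a compact neighbourhood of $K\cup X'$ near which $\phi$ is meromorphic. If the stage is entire, then $K\cup X'=(K\cup X)\cap L'$ is full; in this case we take $P$ to be full and set $G=\{\infty\}$. Otherwise we set $G=\Ch\setminus P$.

Choose an open set $O$ with $X'\subset O\subset\inte P$, on which $\phi$ is holomorphic and has no critical points outside $X'$. Let $N$ be given by Lemma~\ref{lem:trap}, and define
\[ B=L'\setminus N,\qquad N^+=\{z\in O\colon\phi(z)\notin B\}. \]
Then $B$ is compact and disjoint from $X$. The set $N^+$ is open, and contains $\overline N$ by \eqref{eq:trap}.

Let $A$ be the union of $\overline N$ and those of its holes that are contained in $P$. This is a compact subset of $\inte P$, and $\partial A\subset\overline N$. The closure of each hole meets $\overline N$, so $\phi$ is nowhere locally constant near $A$. Moreover, $G$ meets every component of $\Ch\setminus A$. (If $P$ is full, then it contains all holes of $\overline N$.)

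By Lemma~\ref{lem:nbhd}, there is a compact neighbourhood $A_1$ of $A$, contained in the open set $A\cup N^+$, such that $G$ meets every component of $\Ch\setminus A_1$. Set
\[ T=A_1\setminus\inte A. \]
Then $T$ is a compact subset of $N^+$, and $G\cup\inte A$ meets every component of $\Ch\setminus T$.

Let $\chi\colon\C\to[0,1]$ be smooth, supported in $\inte A_1$ and equal to $1$ near $A$. The compact set
\[ S=L'\cap\supp\nabla\chi \]
is contained in $B\cap\inte T$ and disjoint from $A$. In particular $S\subset O\setminus X'$, so there is $b>0$ with $|\phi'|\geq2b$ on $S$.

Let $k_0$ and $C_0$ be the constants of Theorem~\ref{thm:beltrami} for $L'$. Fix $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
2\eta C_0\|\chi_{\bar z}\|_\infty\leq b.
\end{equation}
Let $\Pi$ be given by Lemma~\ref{lem:Pi} for $T$, the neighbourhood $N^+$, the number $\eta$, and poles in $G\cup\inte A$. All these objects are now fixed. Below, $\delta\in(0,k_0)$ is a small parameter, and the constants in $O(\delta)$ depend only on the fixed objects.

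\smallskip
\emph{Step 2: a quasiconformal map.}
Let $\mathcal B$ be the closed ball of radius $\delta$ in the Banach space of continuous functions on $S$. Take $\nu\in\mathcal B$ and extend it by zero to $\C$. If the orbit of $z$ lies outside $A\cap L'$ for the first time at time $n\geq0$, set
\[ \mu(z)=\bigl((\phi^n)^*\nu\bigr)(z). \]
If the orbit never leaves $A\cap L'$, set $\mu(z)=0$. We ignore the countably many points that hit a pole or critical point on the way. Then $\mu$ is measurable and depends linearly on $\nu$, with $\|\mu\|_\infty\leq\|\nu\|_\infty$. Moreover,
\begin{equation}\label{eq:mu}
\mu=\phi^*\mu\ \text{ a.e.\ on }A\cap L',\qquad\mu=\nu\ \text{ elsewhere.}
\end{equation}
By \eqref{eq:trap}, an orbit that starts in $N$ remains in $N\subset A$ for as long as it remains in $L'$. Since $\nu=0$ outside $L'$, it follows that $\mu=0$ on $N$. So $\mu$ vanishes outside $B$.

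Let $\psi=\id+u$ be the principal solution for $\mu$. Then $|u|\leq C_0\delta$, and $u$ is holomorphic outside $B$. Hence $v=u\circ\phi$ is holomorphic on $N^+$, with $|v|\leq C_0\delta$.

\smallskip
\emph{Step 3: an extension of $\psi\circ\phi$.}
Choose a rational function $R$, depending on $\delta$ but not on $\nu$, with $|R-\phi|\leq\eta C_0\delta$ on $P$. If the stage is entire, take $R$ to be a polynomial. Set
\[ \rho=C_0\delta\cdot\Pi\bigl(v/(C_0\delta)\bigr),\qquad e=(R-\phi)+(\rho-v). \]
The function $e$ is holomorphic near $T$, and $|e|\leq2\eta C_0\delta$ on $T$. Define $g\colon\C\to\Ch$ by
\[ g=\begin{cases}
\psi\circ\phi&\text{on }A,\\
\phi+v+(1-\chi)e&\text{on }T,\\
R+\rho&\text{outside }A_1.
\end{cases} \]
By the choice of $\chi$, the first formula holds near $A$ and the last holds near $\partial A_1$. If the stage is entire, then $g$ has no poles, since the finite poles of $\rho$ lie in $\inte A$.

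The function $\rho/(C_0\delta)$ is a convex combination of finitely many fixed rational functions without poles in $P\setminus\inte A$. Therefore
\begin{equation}\label{eq:close}
|g-\phi|=O(\delta)\quad\text{on $P$, away from the poles of $\phi$.}
\end{equation}

Outside $A$ we have $g_{\bar z}=-e\chi_{\bar z}$ on $T$, and $g$ is meromorphic off $\supp\nabla\chi$. On $S$, Cauchy's estimates give
\[ g_z=\phi'+v'+(1-\chi)e'-e\chi_z=\phi'+O(\delta). \]
So $|g_z|\geq b$ on $S$ if $\delta$ is small enough, and we can define
\[ \mathcal T\nu=(g_{\bar z}/g_z)|_S. \]
By \eqref{eq:eta}, we have $|\mathcal T\nu|\leq2\eta C_0\delta\|\chi_{\bar z}\|_\infty/b\leq\delta$. Thus $\mathcal T$ maps $\mathcal B$ into itself.

The functions $\mu$, $u$, $v$ and $e$ depend continuously on $\nu$ in the supremum norms. By Cauchy's estimates, $\mathcal T$ is continuous and $\mathcal T(\mathcal B)$ is equicontinuous. Schauder's fixed point theorem now gives $\nu\in\mathcal B$ with $\mathcal T\nu=\nu$. We fix this $\nu$.

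\smallskip
\emph{Step 4: straightening.}
We claim that $g_{\bar z}=\mu g_z$ almost everywhere in $\inte L'$. Near $A$, the map $g=\psi\circ\phi$ is quasiregular away from its poles and has Beltrami coefficient $\phi^*\mu$. So the claim holds on $A\cap L'$ by \eqref{eq:mu}. On $L'\setminus A$ we have $\mu=\nu$. There the claim holds on $S$ because $\mathcal T\nu=\nu$, and off $S$ because both sides vanish.

By Theorem~\ref{thm:beltrami}, the function $\tilde\phi=g\circ\psi^{-1}$ is meromorphic on $\psi(\inte L')$. For small $\delta$ this set contains $L$. By \eqref{eq:close} and $|\psi-\id|\leq C_0\delta$, we have $\tilde\phi\to\phi$ uniformly near $K$ in the spherical metric as $\delta\to0$.

It remains to smooth $\psi$. Fix a smooth radial probability density $\kappa$ supported in a disc $D(0,r)$ with $r<\dist(B,X)$, and set $\theta=\id+u*\kappa$. By the mean value property, $\theta=\psi$ near $X$. For every $m$ we have $\|\theta-\id\|_{\calC^m}=O(\delta)$, with a constant depending on $m$. So $\theta$ is a diffeomorphism for small $\delta$. Near $X\cap\theta^{-1}(L)$, which is contained in $N\cap\inte L'$,
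\[ \tilde\phi\circ\theta=g=\psi\circ\phi=\theta\circ\phi. \]
By Remark~\ref{rmk:glue}, letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:entire}}\label{sec:proof}

We prove both theorems together, and may assume that $\eps<1$. Let $Z$ be the set of points of $X$ whose orbits are unbounded and contained in $\partial X$. If $Z\neq\emptyset$, choose a sequence $(z_j)$ in $Z$ such that every point of $Z$ is the limit of a subsequence. If $Z=\emptyset$, the parts of the construction that involve $z_j$ are omitted.

We recursively construct stages $(X^j,f_j,K_j)$, which are entire when $X$ is an Arakelyan set, and diffeomorphisms $\Theta_j$ with $X^j=\Theta_j(X)$. Each $\Theta_j$ is conformal near $X$, and
\begin{equation}\label{eq:conj}
f_j\circ\Theta_j=\Theta_j\circ\phi\quad\text{near }X.
\end{equation}
The sets $K_j$ increase and exhaust $\C$. Note that admissibility is preserved by such a conjugacy, and the Arakelyan property by any homeomorphism of $\C$.

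Along the way we impose \emph{requirements}. Each is an open condition on the restriction of a function to some $K_j$, with respect to uniform spherical distance. Once $f_j$ is defined, we choose $\eta_j\leq\min(2^{-j},\eta_{j-1}/2)$, with $\eta_{-1}=2$, so small that every meromorphic function within $2\eta_j$ of $f_j$ on $K_j$ satisfies all requirements imposed so far.

To begin, let $D$ be a disc with centre $c$ whose closure is disjoint from $X$. Set $\Theta_0=\id$ and $K_0=\overline D$. Let $f_0=\phi$ near $X$ and $f_0=c$ near $K_0$. The first requirement is that $\overline D$ be mapped into $D$.

Suppose that stage $j$ has been constructed. Let $n\geq0$ be minimal with $f_j^n(\Theta_j(z_j))\notin K_j$. This point lies in $\partial X^j$, and $f_j^n$ is open near $\Theta_j(z_j)$. So there is a point $p_j$ with $|p_j-\Theta_j(z_j)|<2^{-j}$ such that
\[ q=f_j^n(p_j)\notin X^j\cup K_j. \]
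If $p_j$ is close enough to $\Theta_j(z_j)$, then the points $f_j^i(p_j)$ with $i<n$ differ from $q$ and lie where $f_j$ is holomorphic. Choose a further point $w_j\notin X^j\cup K_j$, different from all these, with $|w_j|>j$.

Let $K$ be the union of $K_j$ and the points $p_j,f_j(p_j),\dots,q$ and $w_j$. Define $\hat f$ to equal $c$ near $q$, to equal $(-1)^j$ near $w_j$, and to equal $f_j$ near the rest of $X^j\cup K$. Then $(X^j,\hat f,K)$ is a stage. It is entire if stage $j$ is, because adding finitely many points creates no holes.

Choose $r>j$ with $K\subset D(0,r)$, and a compact set $K^*\supset D(0,r+1)$. In the Arakelyan case, fill in holes so that $X^j\cup K^*$ has none. Apply Proposition~\ref{prop:step} to $(X^j,\hat f,K)$ and a closed disc $L$ with $K^*\subset\inte L$. For a large $k$, set
\[ f_{j+1}=\phi_k,\qquad\Theta_{j+1}=\theta_k\circ\Theta_j,\qquad K_{j+1}=\theta_k(K^*). \]
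We take $k$ so large that $D(0,r)\subset K_{j+1}\subset L$, that $f_{j+1}$ is within $\eta_j$ of $f_j$ on $K_j$, that
\begin{equation}\label{eq:cauchy}
\|\Theta_{j+1}-\Theta_j\|_{\calC^{m+j}}<2^{-j-2}\eps,
\end{equation}
and that
\begin{equation}\label{eq:req}
f_{j+1}^{\,n+1}(p_j)\in D,\qquad|f_{j+1}(w_j)-(-1)^j|<1/2,
\end{equation}
with the intermediate points of the orbit of $p_j$ lying in $D(0,r)$. The conditions \eqref{eq:req} are the new requirements. This completes the recursion.

By \eqref{eq:cauchy}, the maps $\Theta_j$ converge, with all derivatives, to a $\calC^\infty$ map $\theta$ satisfying (b) and (c). Since $\eps<1$, it is a diffeomorphism of $\C$. The maps $f_j$ converge locally uniformly in the spherical metric to a map $f$ that satisfies all requirements. As $f(\overline D)\subset D$, this map is not identically $\infty$. So it is meromorphic, and it is entire if the $f_j$ have no poles. The values $f(w_j)$ show that $f$ has no limit at $\infty$, so $f$ is transcendental. Passing to the limit in \eqref{eq:conj} gives (a).

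It remains to prove (d). The disc $D$ lies in the basin of an attracting fixed point of $f$, and hence so does every $p_j$. If $z\in Z$, then $\theta(z)$ is a limit of points $p_j$. It does not belong to the basin, since its orbit is unbounded. So it lies on the boundary of the basin, and hence in $J(f)$.

Now let $z\in X\setminus Z$. Since $\phi$ is open, $\theta(\inte X)$ is forward invariant under $f$, and it lies in $F(f)$ by Montel's theorem. So $\theta(z)\in F(f)$ if the orbit of $z$ meets $\inte X$. Otherwise the orbit is bounded, and converges to an attracting cycle. By \eqref{eq:conj}, the corresponding cycle of each $f_j$ has the same multiplier, and therefore so does the corresponding cycle of $f$. Again $\theta(z)\in F(f)$. \qed

\section{Compact pieces}\label{sec:pieces}

When $X$ splits into compact pieces, the extension step can be carried out with the lifting argument of \cite{EMR}. We use their Lemma~3.1 in the following form.

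\begin{lem}\label{lem:lift}
Let $\phi$ be holomorphic and nowhere locally constant near a compact set $Y$. Let $C'\subset Y$ be a finite set containing all critical points of $\phi$ in $Y$. Suppose that holomorphic functions $h_k$ converge to $\phi$ uniformly near $Y$, and have the same values and local degrees as $\phi$ on $C'$. Then, for large $k$, there are conformal maps $\theta_k$ on a fixed neighbourhood of $Y$ such that $h_k\circ\theta_k=\phi$, $\theta_k=\id$ on $C'$, and $\theta_k\to\id$ uniformly.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
We show that, under the present hypotheses, the maps $\theta_k$ in Proposition~\ref{prop:step} can be chosen to be the identity on $C$ and outside a compact set independent of $k$. The hypotheses pass from each stage to the next. In Section~\ref{sec:proof} we can then also ask that $|\Theta_{j+1}-\Theta_j|<2^{-j-2}\tau$ on $\C$, and the theorem follows.

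Let $X'$ be the union of the finitely many pieces of $X$ that meet $L$, and set $Y_0=X\setminus X'$. For $n\geq1$, let $Y_n$ consist of the points of $X'$ whose orbits first leave $X'$ at time $n$. These sets are open and closed in $X$, and $\phi(Y_n)\subset Y_{n-1}$. They cover the compact set $X'$, since there are no bounded orbits. So only finitely many of them are non-empty.

Let $C'$ be the finite set consisting of $C\cap X'$, the critical points of $\phi$ in $X'$, and the images of these points for as long as they remain in $X'$. By Theorem~\ref{thm:runge}(b), there are rational functions $R_k$ that converge to $\phi$ uniformly near $K\cup X'$, with the same values and local degrees as $\phi$ on $C'$. If the stage is entire, then $K\cup X'$ is full, being compact and relatively open in $K\cup X$. In this case we take the $R_k$ to be polynomials.

Set $\theta_k=\id$ near $Y_0$. Suppose that $\theta_k$ has been defined near $Y_{n-1}$, tends to the identity there, and fixes $C'\cap Y_{n-1}$. Apply Lemma~\ref{lem:lift} near $Y_n$ to $h_k=\theta_k^{-1}\circ R_k$. This defines $\theta_k$ near $Y_n$, with the same properties and with $R_k\circ\theta_k=\theta_k\circ\phi$.

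Now replace $\theta_k$ by $\id+\xi\cdot(\theta_k-\id)$. Here $\xi$ is a fixed smooth function that equals $1$ near $X'$ and is supported in a small compact neighbourhood of $X'$ disjoint from $Y_0$. By Cauchy's estimates, these maps satisfy (ii), and so are diffeomorphisms for large $k$. By Remark~\ref{rmk:glue}, we may take $\phi_k=R_k$ near $L$.
\end{proof}

\begin{rmk}\label{rmk:EMR}
For $X=\bigcup X_n$ and $\phi$ as in \cite{EMR}, Theorem~\ref{thm:pieces} gives \cite[Theorem~1.1]{EMR} directly. If $\C\setminus X$ is connected, then each $X_n$ is full, so $X$ is an Arakelyan set.

To obtain the oscillating version, choose pairwise disjoint closed discs $D_i\to\infty$ outside $X$, and affine bijections $\alpha_i\colon D_0\to D_i$ with $\alpha_0=\id$. Let $a$ be the centre of $D_0$. Choose affine maps $\beta_n$ such that the sets $Z_n=\beta_n(X_{n+1})$ lie in pairwise disjoint closed discs in $D_0\setminus\{a\}$ that converge to $a$. Enlarge $X$ by the compact sets $\alpha_i(\{a\}\cup\bigcup_{n\geq i}Z_n)$, for $i\geq0$. Define a new map as $\beta_n\circ\phi$ near $X_n$, as $(\alpha_i\circ\beta_i)^{-1}$ near $\alpha_i(Z_i)$, and as $\alpha_{i+1}\circ\alpha_i^{-1}$ near the rest of the $i$th new set.

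This model has no bounded orbits and preserves the boundary. It maps $\bigcup X_n$ into $D_0$, and its $(n+2)$nd iterate equals $\phi$ on $X_n$. Applying Theorem~\ref{thm:pieces} gives \cite[Theorem~1.2]{EMR}.
\end{rmk}

\section{The univalent case}\label{sec:univalent}

For univalent maps, the error made in the extension step can be pushed forward instead of pulled back. Call a stage \emph{univalent} if it is entire and $X$ is a disjoint union of non-empty closed sets $X_n$, $n\geq0$, with the following properties. For $n\geq1$, the sets $X_n$ are compact and tend to $\infty$. For all $n\geq 0$, the map $\phi$ is univalent near $X_n$ and $\overline{\phi(X_n)}=X_{n+1}$.

\begin{prop}\label{prop:forward}
For a univalent stage, the maps $\theta_k$ in Proposition~\ref{prop:step} can be chosen to be the identity near $X_0$.
\end{prop}
\begin{proof}
Choose $\ell\geq1$ such that $X_n\cap L=\emptyset$ for $n>\ell$. Let $L'$ be a closed disc that meets $X_0$ and whose interior contains $L\cup X_1\cup\dots\cup X_\ell$. Let $P$ be a full compact neighbourhood of $K\cup(X\cap L')$ near which $\phi$ is holomorphic. Let $W\supset X_0$ be an open set on which $\phi$ is univalent, and let $A\subset W\cap P$ be a full compact neighbourhood of $X_0\cap L'$.

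Take a smooth function $\chi$, supported in $\inte A$ and equal to $1$ near $X_0\cap L'$. Set $S=L'\cap\supp\nabla\chi$. Then $S\subset W\setminus X_0$. Since $\phi(X_0)$ is relatively closed in the open set $\phi(W)$, the compact set $\phi(S)$ is disjoint from $X_1$.

For a continuous function $h$ on $S$ with $|h|\leq\delta$, define the area integrals
\[ u(z)=\frac1\pi\int_S\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
w(z)=\frac1\pi\int_S\frac{h(\zeta)\phi'(\zeta)}{z-\phi(\zeta)}\,dA(\zeta). \]
Then $u_{\bar z}=h\mathbf 1_S$ in the sense of distributions, $w$ is holomorphic outside $\phi(S)$, and both functions are $O(\delta)$. Since $\phi$ is univalent, the kernel
\[ \frac{\phi'(\zeta)}{\phi(z)-\phi(\zeta)}-\frac1{z-\zeta} \]
is holomorphic on $W\times W$. So $v=w\circ\phi-u$ is holomorphic on $W$, and $|v|\leq C_1\delta$ on a fixed neighbourhood of $A$, for some constant $C_1$.

Fix $\eta>0$ with $2\eta C_1\|\chi_{\bar z}\|_\infty\leq1$. Let $\Pi$ be given by Lemma~\ref{lem:Pi} for $A$, this neighbourhood, and $G=\{\infty\}$. Choose a polynomial $R$, independent of $h$, with $|R-\phi|\leq\eta C_1\delta$ on $P$. Set
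\[ \rho=C_1\delta\cdot\Pi\bigl(v/(C_1\delta)\bigr),\qquad e=(\phi-R)+(v-\rho). \]
The operator $h\mapsto-e\chi_{\bar z}|_S$ is continuous, and maps the closed ball of radius $\delta$ to an equicontinuous subset of itself. Let $h$ be a fixed point, which exists by Schauder's theorem. Then
\[ \tilde\phi=R+\rho+\chi e+u \]
satisfies $\tilde\phi_{\bar z}=e\chi_{\bar z}+h\mathbf 1_S=0$ in $\inte L'$, so it is holomorphic there. We have $\tilde\phi=\phi+O(\delta)$ on $P\cap L'$. Near $X_0\cap L$,
\[ \tilde\phi=\phi+v+u=(\id+w)\circ\phi. \]

Define $\theta=\id+w$ near $X_1$. For $n=1,\dots,\ell$ in turn, define $\theta=\tilde\phi\circ\theta\circ\phi^{-1}$ near $X_{n+1}$, using the branch of $\phi^{-1}$ that maps $X_{n+1}$ to $X_n$. As $\delta\to0$, these holomorphic maps tend to the identity on fixed neighbourhoods. Cut them off as in Section~\ref{sec:pieces}, so that $\theta=\id$ near all other $X_n$, including $X_0$. For small $\delta$, we have $\tilde\phi\circ\theta=\theta\circ\phi$ near $X\cap\theta^{-1}(L)$. We conclude by Remark~\ref{rmk:glue}.
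\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Since $Y$ is an Arakelyan set, each component $G_i$ of $\C\setminus Y$ contains a simple polygonal ray $\gamma_i$ tending to $\infty$. We may assume that $\gamma_i$ avoids $D(0,i)$. These rays are then disjoint and locally finite, so $\Omega=\C\setminus\bigcup\gamma_i$ is a simply connected domain containing $Y$. Let $\omega\colon\Omega\to\DD$ be a conformal isomorphism, and set $Y'=\overline{\omega(Y)}$. Note that $Y'\cap\DD=\omega(Y)$.

We claim that $Y'$ is full. Any $z\in\Omega\setminus Y$ lies in some $G_i$. Follow a path in $G_i$ from $z$ until it first meets $\gamma_i$. Near this meeting point, $\Omega$ consists of one or two small sectors disjoint from $Y$. The map $\omega$ takes each sector to a one-sided neighbourhood of an open arc of $\partial\DD$. Hence $\omega(z)$ can be joined to $\C\setminus\overline\DD$ without meeting $Y'$, which proves the claim.

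Choose affine maps $\alpha_n$, $n\geq1$, such that the discs $\alpha_n(\overline\DD)$ are pairwise disjoint, avoid $Y$ and tend to $\infty$. Set $X_0=Y$ and $X_n=\alpha_n(Y')$. Define $\phi=\alpha_1\circ\omega$ near $X_0$, and $\phi=\alpha_{n+1}\circ\alpha_n^{-1}$ near $X_n$ for $n\geq1$. Then $X=\bigcup X_n$ is an Arakelyan set, all orbits escape, and $\phi(\partial X)\subset\partial X$.

Carry out the construction of Section~\ref{sec:proof}. All stages are univalent, so we may use Proposition~\ref{prop:forward} at every step. This gives the conclusions of Theorems~\ref{thm:main} and~\ref{thm:entire} with $\theta=\id$ on $Y$. Thus $f^n=\theta\circ\phi^n$ on $Y$. The sets $\theta(X_n)$ are pairwise disjoint, tend to $\infty$, and have their boundaries in $J(f)$. All claims follow.
\end{proof}

\section{Realising inner functions by wandering domains}\label{sec:inner}

The following result extends the realisation of sequences of finite Blaschke products in \cite[Section~7]{EMR} to maps of infinite degree.

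\begin{thm}\label{thm:inner}
For $n\geq0$, let $g_n$ be a non-constant inner function, and let $E_n\subset\partial\DD$ be a compact, possibly empty, set of capacity zero. Suppose that $g_n$ extends analytically across $\partial\DD\setminus E_n$ and maps this set into $\partial\DD\setminus E_{n+1}$. Then there are a transcendental entire function $f$, an orbit $(U_n)$ of escaping wandering domains, and conformal isomorphisms $\pi_n\colon\DD\to U_n$ such that
\[ f\circ\pi_n=\pi_{n+1}\circ g_n. \]
Each $\pi_n$ extends continuously to a map $\overline\DD\to\Ch$, which equals $\infty$ on $E_n$ and is a $\calC^\infty$ embedding of $\overline\DD\setminus E_n$.
\end{thm}
\begin{proof}
Fix $n$ and write $M=\overline\DD\setminus E_n$. If $E_n=\emptyset$, let $h=\id$. Otherwise, Evans's theorem \cite[Section~5.5]{Ran} gives a probability measure $\sigma$ on $E_n$ such that $\int\log|z-\zeta|\,d\sigma(\zeta)\to-\infty$ as $z\to E_n$. Consider the classical starlike function
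\[ h(z)=z\exp\Bigl(-\int\log(1-\bar\zeta z)\,d\sigma(\zeta)\Bigr). \]
It is holomorphic near $M$, tends to $\infty$ at $E_n$, and satisfies
\[ \operatorname{Re}\frac{zh'(z)}{h(z)}=\int\operatorname{Re}\frac{1}{1-\bar\zeta z}\,d\sigma(\zeta)\geq\frac12\quad\text{on }M. \]
So $h$ maps $\DD$ conformally onto a starlike domain, and $h'\neq0$ on $M$. For $r<1$, the function $\arg h(re^{it})$ has derivative at least $1/2$ and total increase $2\pi$. Letting $r\to1$ shows that $h$ is injective on $\partial\DD\setminus E_n$. Thus $h$ is a proper, injective and locally conformal map on $M$, and hence is univalent near $M$.

The set $h(M)$ is closed, starlike and different from $\C$. It therefore omits a ray $\{ta\colon t\geq1\}$ with $a\neq0$. Set $h_n=\log(1-h/a)+7ni$, using the principal branch. Then $h_n$ is univalent near $M$, and $X_n=h_n(M)$ is a closed subset of the strip $|\operatorname{Im}z-7n|<\pi$. Every open set $V\supset M$ contains the starlike neighbourhood $\{z\colon[0,z]\subset V\}$ of $M$. By Fournodavlos's criterion, each $X_n$ is an Arakelyan set, and so is $X=\bigcup X_n$.

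Define $\phi=h_{n+1}\circ g_n\circ h_n^{-1}$ near $X_n$. All orbits escape and $\phi(\partial X)\subset\partial X$. Apply Theorem~\ref{thm:entire} and set $\pi_n=\theta\circ h_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inner}]
Suppose that the singular set $E_0$ of $g$ has capacity zero. Apply Theorem~\ref{thm:inner} with $g_0=g$, and with $g_n=\id$ and $E_n=\emptyset$ for $n\geq1$. Since $\pi_0$ extends continuously to $\overline\DD$, the boundary of $U_0$ in $\Ch$ is locally connected.

Conversely, let $g=\pi_V^{-1}\circ f\circ\pi_U$, where $U$ has locally connected boundary in $\Ch$. Then $\pi_U$ extends continuously to $\overline\DD$. By Beurling's theorem \cite[Section~9.5]{Pom}, the compact set $E=\pi_U^{-1}(\infty)$ has capacity zero. As $f$ maps finite boundary points of $U$ to $\partial V$, we have $|g(z)|\to1$ as $z$ tends to any point of $\partial\DD\setminus E$. By reflection, the singular set of $g$ is contained in $E$.
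\end{proof}

\section{Obstructions to realisation}\label{sec:obstructions}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $I=[2,3]$ and
\[ X=\{0\}\cup\bigcup_{n\geq0}2^{-n}(I\cup-I)\cup\bigcup_{n\geq1}(I+4n). \]
Define $\phi(z)=2z$ for $|z|<7/4$, $\phi(z)=4-z$ near $-I$, and $\phi(z)=z+4$ near $I+4n$ for $n\geq0$. All orbits other than that of $0$ tend to $\infty$, and
\begin{equation}\label{eq:even}
\phi^{n+1}(t)=\phi^{n+1}(-t)\quad\text{for }t\in2^{-n}I.
\end{equation}

Suppose that $f$ and $\theta$ exist. After a translation, we may assume that $\theta(0)=0$. Then $\theta(t)=\lambda t+o(t)$ for real $t\to0$, where $\lambda\neq0$. Hence $f(0)=0$ and $f'(0)=2$. By Koenigs's theorem, there is a map $\Psi$, univalent near $0$, with $\Psi(0)=0$, $\Psi'(0)=\lambda$ and $f(\Psi(z))=\Psi(2z)$. For small $t\in X$, the function $s=\Psi^{-1}\circ\theta$ satisfies $s(t)=2s(t/2)$ and $s(t)=t+o(t)$. Therefore $s(t)=t$. So there is a disc $D(0,r)$ on which $\Psi$ is defined and such that $\theta=\Psi$ on $X\cap D(0,r)$.

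Choose $n$ with $2^{-n}I\subset D(0,r)$. The function $H=f^{n+1}\circ\Psi$ is holomorphic on $D(0,r)\setminus Q$, where $Q$ is countable, relatively closed and disjoint from $X$. By \eqref{eq:even}, we have $H(t)=H(-t)$ for $t\in2^{-n}I$. Since $D(0,r)\setminus(Q\cup-Q)$ is connected, $H$ is even near $0$. This contradicts $H'(0)=2^{n+1}\lambda\neq0$.
\end{proof}

Finally, we show that the change of coordinate must in general move the initial set, even in the setting of \cite{EMR}.

\begin{prop}\label{prop:disc}
Let $X_n=\overline{D(4n,1)}$, and let $b$ be a finite Blaschke product with at least two distinct critical points in $\DD$. Define $\phi=b+4$ near $X_0$, and $\phi(z)=z+4$ near $X_n$ for $n\geq1$. If $f$ and $\theta$ are as in Theorem~\ref{thm:main}, then $\theta(X_0)\neq X_0$.
\end{prop}
\begin{proof}
Otherwise $\theta|_\DD$ is a M\"obius automorphism of $\DD$. So $b\circ\theta^{-1}$ is the restriction of a finite Blaschke product $\tilde b$ with two distinct critical points in $\DD$. The conjugacy gives $f(z)=f(w)$ whenever $z,w\in\DD$ and $\tilde b(z)=\tilde b(w)$. Every irreducible component of the algebraic curve $\{\tilde b(z)=\tilde b(w)\}$ meets $\DD\times\DD$, because $\tilde b^{-1}(\DD)=\DD$. By analytic continuation, $f(z)=f(w)$ for all finite points $(z,w)$ of this curve.

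If $\infty$ were the only preimage of $\tilde b(\infty)$, then by symmetry $\tilde b$ would be totally ramified at both $0$ and $\infty$, and would have no other critical points. So there is $w_0\in\C$ with $\tilde b(w_0)=\tilde b(\infty)$. As $z\to\infty$, we can choose $w\to w_0$ with $\tilde b(w)=\tilde b(z)$. Then $f(z)\to f(w_0)$ in $\Ch$, which is impossible for a transcendental function.
\end{proof}

\end{document}
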